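\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-2}

\begin{document}
\title{Quantum-vacuum geometric phases that survive the sum over modes\\
in the noncoplanar gyroelectric fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the geometric phase of the electromagnetic vacuum in a
noncoplanar gyroelectric fibre, keeping all longitudinal modes and
allowing for dispersion and absorption. The phase proposed earlier for
one pair of circularly polarized modes drops out of the full sum. A
phase that survives appears when a lossless polarizer is carried along
the fibre. It is the product of the Tomita-Chiao solid angle and a
hyperbolic area fixed by the permittivity at imaginary frequency,
divided by $4\pi$. The coefficient of the solid angle is nonzero for
every gyroelectric medium, except at isolated polarizer strengths. We
find its exact range over all passive media and show that a magnetized
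plasma can take it beyond the earlier limit $1/2$. Two fixed polarizers
switched in turn give a second phase, which vanishes for a planar
fibre. Neither phase depends on operator ordering.
\end{abstract}
\maketitle

Light guided along a noncoplanar fibre~\cite{Chiao,Tomita} gave one of
the first demonstrations of Berry's phase~\cite{Berry}. The part played
by the vacuum in such phases has since been studied in several
settings. Fuentes-Guridi {\it et al.}~\cite{Fuentes} predicted a
vacuum-induced phase for a two-level system sharing an excitation with
a cavity, and Gasparinetti {\it et al.}~\cite{Gasparinetti} measured
it. Matos {\it et al.}~\cite{Matos} found a vacuum geometric phase for
an atom passing a spinning particle. Zero-point motion is also known to
carry angular momentum when time reversal is broken, both in
lattices~\cite{Zhang} and in chiral cavities~\cite{Dimers}. For the
fibre itself, Shen~\cite{Shen} assigned the phases $\pm\phi_0/2$ to the
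right- and left-handed zero-point fields, where
\begin{equation}
\phi_0(t)=\int_0^t\dot\varphi\,(1-\cos\theta)\,dt'  \label{phi0}
\end{equation}
and $\theta,\varphi$ are the polar angles of the tangent. He argued
that in a gyroelectric fibre, with unequal indices $n_\pm$, they leave
the remainder $\frac12(1-n_+/n_-)\phi_0$, which tends to
$\frac12\phi_0$ for $n_-\gg n_+$. A chiral version
followed~\cite{Shen2}. These proposals treat a single pair of modes.
Here we treat the ground state of the field and the medium together. We
show that the remainder cancels, and we give a scheme in which the
vacuum does acquire a phase $S\phi_0$. The coefficient $S$ is obtained
to all orders in the coupling and is not limited to $1/2$.

We use the standard description of a gently curved round fibre, in
which the polarization is parallel transported~\cite{Haldane}. The
gyration axis follows the tangent. One transverse profile is kept, and
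bend-induced birefringence is neglected. Let ${\bf A}(s)$ be the
two-component vector potential in the transported frame, with $s$ the
arc length, and put $\hbar=c=1$. Its components along
${\bf e}_\pm=(1,\pm i)/\sqrt2$ obey
$(-\partial_s^2+q^2-\omega^2n_\pm^2)A_\pm=j_\pm$. Here
$n_\pm^2=\epsilon_1\pm\epsilon_2$, and $q>0$ is the transverse wave
number (Ref.~\cite{Shen} takes $q=0$). A causal passive medium with a
finite plasma frequency has the Kramers-Kronig form
\begin{equation}
n_+^2(\omega)=1-\int\frac{d\mu(\nu)}{\omega(\omega-\nu)},
\label{kk}
\end{equation}
with $n_-^2(\omega)=n_+^2(-\omega^*)^*$. The measure $\mu$ on the real
line is positive and finite. Any weight at $\nu=0$ is absorbed in
$q^2$. At $\omega=i\xi$, $\xi>0$, the Green function of $A_+$ is
\begin{equation}
\frac{e^{-\kappa|s-s'|}}{2\kappa},\qquad
\kappa^2=q^2+\xi^2+\int\frac{\xi\,d\mu(\nu)}{\xi+i\nu},
\label{green}
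\end{equation}
with ${\rm Re}\,\kappa>0$. That of $A_-$ is its complex conjugate.

To quantize, we represent the medium by oscillators~\cite{Huttner}. If
$\mu$ has weights $\mu_j$ at frequencies $\nu_j$, take
\begin{align}
H_0=\frac12\int ds\Big[&{\bf E}^2+(\partial_s{\bf A})^2+q^2{\bf A}^2
\nonumber\\
&+\sum_j({\bf \Pi}_j-\sqrt{\mu_j}\,{\bf A})^2\Big], \label{H0}
\end{align}
where $-{\bf E}$ is conjugate to ${\bf A}$ and
$[\Pi_{jx}(s),\Pi_{jy}(s')]=-i\nu_j\delta(s-s')$. The equation of
motion of ${\bf \Pi}_j$ gives
$\Pi_{j+}-\sqrt{\mu_j}A_+=-\omega\sqrt{\mu_j}A_+/(\omega-\nu_j)$, which
reproduces Eq.~(\ref{kk}). We first keep finitely many $\nu_j$ and
finitely many wave numbers $\pm k$ in a long periodic box. The
adiabatic limit is taken in this finite system, and the continuum limit
afterwards.

The shape of the fibre does not appear in Eq.~(\ref{H0}). The vacuum of
the bare fibre therefore has no shape-dependent phase, and the same
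argument applies to a chiral fibre. To locate the earlier remainder,
consider a helix with $d\phi_0/ds=\tau$ and constant $n_\pm$. In a
frame turned by $-\phi_0$ from the transported one, the frequencies
read $|k\pm\tau|/n_\pm$. For $k>|\tau|$ the zero-point energy of the
pair is shifted by $\frac12\tau(1/n_+-1/n_-)$, which is the phase rate
of Ref.~\cite{Shen}. The pair at $-k$ has the opposite shift. The
change of frame has only relabelled the modes.

A surviving phase needs something that breaks the axial symmetry. We
use a lossless polarizer, such as a superconducting wire across the
guide, which acts as a shunt inductance for one linear
polarization~\cite{Marcuvitz}. Placed at $s_0$, with its axis along
${\bf e}(\psi)=(\cos\psi,\sin\psi)$, it adds to $H_0$ the energy
\begin{equation}
\tfrac12\lambda\,[{\bf e}(\psi)\cdot{\bf A}(s_0)]^2
\equiv\tfrac12\lambda\,(f^TA)^2,\qquad\lambda\ge0. \label{pol}
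\end{equation}
Here $A$ is the column of all real field amplitudes, and $f$ is a real
vector.

Consider first the general case $H=H_0+\frac12A^TWA$, where $W\ge0$ is
real and symmetric and depends on two parameters $x_1,x_2$. Since $H$
is a positive definite quadratic form, it has normal modes with
$\omega_a>0$, and $A=\sum_a(u_ac_a+u_a^*c_a^\dagger)$. The response of
$A$ to a current, at $\omega=i\xi$, is the real matrix
\begin{equation}
{\cal G}(\xi)=\sum_a\left[\frac{u_au_a^\dagger}{\omega_a-i\xi}
+\frac{u_a^*u_a^T}{\omega_a+i\xi}\right]={\cal G}(-\xi)^T.
\label{modes}
\end{equation}
It equals $(1+GW)^{-1}G$, where $G$ is the response of the bare fibre.
As in Ref.~\cite{Shen}, we write the geometric factor of the state as
$\exp(-i\phi^{\rm vac})$. For a counterclockwise loop,
$\phi^{\rm vac}=\iint F\,dx_1dx_2$ with~\cite{Berry}
\begin{equation}
F=2\,{\rm Im}\sum_{N\ne0}
\frac{\langle0|\partial_1H|N\rangle\langle N|\partial_2H|0\rangle}
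{(E_N-E_0)^2}.
\end{equation}
Put $W_j=\partial W/\partial x_j$. The excited part of
$\partial_jH|0\rangle$ is
$\frac12\sum_{ab}(u_a^\dagger W_ju_b^*)c_a^\dagger c_b^\dagger|0\rangle$,
so that
\begin{equation}
F={\rm Im}\sum_{ab}
\frac{(u_b^TW_1u_a)(u_a^\dagger W_2u_b^*)}{(\omega_a+\omega_b)^2}.
\label{pairs}
\end{equation}
Now insert Eq.~(\ref{modes}) in
$\int_{-\infty}^\infty{\rm Tr}(W_1{\cal G}'W_2{\cal G})\,d\xi$, where a
prime on a response function means $\partial_\xi$. Terms with all their
poles in one half plane vanish. The others form complex conjugate
pairs, and
\[
\int_{-\infty}^\infty\frac{i\,d\xi}{(\omega_a-i\xi)^2(\omega_b+i\xi)}
=\frac{2\pi i}{(\omega_a+\omega_b)^2}.
\]
The integral of the trace is thus $-4\pi F$. Folding it onto $\xi>0$
gives
\begin{equation}
F=\frac1{4\pi}\int_0^\infty d\xi\,
{\rm Tr}\left(W_1{\cal G}W_2{\cal G}'-W_1{\cal G}'W_2{\cal G}\right).
\label{curv}
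\end{equation}
This holds for any stable linear system. It vanishes when ${\cal G}$ is
symmetric, so a reciprocal medium, chiral or not, gives no phase.
Similar Green-function expressions are familiar for
fermions~\cite{Volovik}.

Our first scheme has three slow steps. The polarizer is switched on,
carried along the fibre, and switched off. The field begins and ends in
the bare vacuum. The cycle bounds a rectangle in the plane
$(x_1,x_2)=(\lambda,t)$, with $W_1=ff^T$ and
$W_2=\lambda(\dot ff^T+f\dot f^T)$. Define
\[
X=f^TGf,\qquad Z=f^TG\dot f-\dot f^TGf .
\]
We have ${\cal G}f=Gf/(1+\lambda X)$ and
$f^T{\cal G}=f^TG/(1+\lambda X)$, so the trace in Eq.~(\ref{curv}) is
\[
\frac{\lambda(X'Z-XZ')}{(1+\lambda X)^2}
=\partial_\lambda\frac{\lambda Z'}{1+\lambda X}
-\partial_\xi\frac{Z}{1+\lambda X}.
\]
The last term integrates to zero, because $G(0)$ is symmetric and
$G(\infty)=0$. Hence, for any motion of the polarizer,
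\begin{equation}
\phi^{\rm vac}=\frac1{4\pi}\int dt\int_0^\infty
\frac{Z'\,d\xi}{\lambda^{-1}+X}. \label{one}
\end{equation}

In the fibre, write the Green function (\ref{green}) at $s=s'$ as
$g=1/(2\kappa)=X+iY$. In Cartesian components this means
$G_{xx}=G_{yy}=X$ and $G_{xy}=-G_{yx}=Y$. The motion of $s_0$ does not
contribute to $Z$, since $G$ is even in $s-s'$. Thus $Z=2Y\dot\psi$. We
hold the polarizer in the frame used in Ref.~\cite{Shen}, obtained from
the laboratory axes by the rotation
$R_z(\varphi)R_y(\theta)R_z(-\varphi)$. Its angular velocity about the
tangent is $\dot\psi=-\dot\varphi(1-\cos\theta)$. Equation~(\ref{one})
then gives our main result,
\begin{equation}
\phi^{\rm vac}=S\,\phi_0,\qquad
S=-\frac1{2\pi}\int_0^\infty\frac{Y'\,d\xi}{\lambda^{-1}+X}.
\label{main}
\end{equation}
If the two ends of the fibre are parallel, the polarizer recovers its
laboratory orientation and $\phi_0$ is the solid angle $\Omega$ swept
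by the tangent. One turn of a helix gives $2\pi S(1-\cos\theta)$.
Turning the polarizer on the spot by $-\phi_0$ gives the same phase, so
$S$ is the mean spin of the virtual pairs bound to it.

The result extends to a finite constant speed $v$ along a helix. Let
$P$ and $J$ generate translations and rotations of the fields in
Eq.~(\ref{H0}). Then $H(t)-vP-\dot\psi J$ is a Lewis-Riesenfeld
invariant~\cite{Lewis}. It has the form treated above, with $H_0$
replaced by $H_0-vP-\dot\psi J$. As long as this operator is positive
definite, Eq.~(\ref{one}) with its Green function gives the exact
nonadiabatic geometric phase of the lowest eigenstate of the invariant.

We now determine when $S$ is nonzero and how large it can be. Taking
the ${\bf e}_+$ diagonal element of Eq.~(\ref{modes}) for the bare
fibre gives $g=\int\nu\,d\sigma(\nu)/(\nu-i\xi)$. Here $\sigma$ is a
positive measure of total weight $X_0=X(0)$. Thus
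\begin{equation}
X=\int\frac{\nu^2\,d\sigma}{\nu^2+\xi^2},\qquad
Y=\int\frac{\nu\xi\,d\sigma}{\nu^2+\xi^2}. \label{spec}
\end{equation}
Since $X$ decreases strictly from $X_0$ to $0$, we may regard $Y$ as a
continuous function of $X$. The Cauchy-Schwarz inequality gives
$Y^2\le X(X_0-X)$. Integrating Eq.~(\ref{main}) by parts, we find
\begin{equation}
S=\frac1{2\pi}\int_0^{X_0}\frac{Y\,dX}{(\lambda^{-1}+X)^2}
=\frac{\cal A}{4\pi}. \label{area}
\end{equation}
Here ${\cal A}$ is the signed area between the curve
$z=\lambda^{-1}+g(\xi)$ and its mirror image, in the hyperbolic metric
$|dz|^2/({\rm Re}\,z)^2$. The cyclic phase ${\cal A}\Omega/4\pi$ is
therefore a product of a hyperbolic and a spherical area. Hyperbolic
areas are known from the Berry phase of one squeezed
mode~\cite{Squeezed}, where the curve is traced in time. Here it is
traced in imaginary frequency, and it sums over all the modes.

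Equation~(\ref{area}) also controls the limits that we need. Suppose
that $g(\xi)$ converges at every $\xi\ge0$ to a function that is
continuous at $0$ and vanishes at infinity. Then no weight of $\sigma$
escapes to $0$ or to infinity, and Eq.~(\ref{spec}) persists. The
function $Y(X)$ converges pointwise and boundedly, so $S$ converges. In
particular, Eqs.~(\ref{main}) and (\ref{area}) hold for the continuum
Green function (\ref{green}) with any $\mu$. They are finite and need
no subtraction.

Gyrotropy is sufficient for a nonzero result. By Eq.~(\ref{area}), $S$
is analytic for $\lambda>-1/X_0$. Its Taylor coefficients at
$\lambda=0$ are nonzero multiples of the moments $\int X^nY\,dX$,
$n\ge0$. If they all vanish, then $Y\equiv0$ by the Weierstrass
theorem. In that case $\kappa$ is real and $\epsilon_2\equiv0$. Hence
{\it every medium with $\epsilon_2\not\equiv0$ has $S\ne0$, except
possibly at isolated values of $\lambda$.}

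For the size of $S$, let $\Lambda=\lambda X_0=\lambda/(2q)$ and
$w=g/X_0=q/\kappa$. Equation~(\ref{green}) shows that
${\rm Re}\,\kappa^2>q^2$ for $\xi>0$. So $w$ lies strictly inside the
right lobe of the lemniscate ${\rm Re}\,w^{-2}=1$, whose upper edge is
\[
w=\frac{\cos u\,(1+i\sin u)}{1+\sin^2u},\qquad 0\le u\le\frac\pi2 .
\]
This edge is a graph over $0\le{\rm Re}\,w\le1$, so it bounds $|Y|$ at
each $X$ in Eq.~(\ref{area}). Evaluating Eq.~(\ref{main}) along it
gives $|S|<S_{\max}$, where
\begin{equation}
S_{\max}=\frac1{2\pi}\int_0^{\pi/2}
\frac{1-2\cos^2u/(1+\sin^2u)}{\cos u+(1+\sin^2u)/\Lambda}\,du .
\label{max}
\end{equation}
The bound is sharp. A cold magnetized plasma has
$d\mu=\omega_p^2\delta(\nu-\omega_c)d\nu$. Take $\omega_c>0$, put
$\xi=\eta\,\omega_c/\omega_p^2$, and let $\omega_p\to\infty$. Then
\begin{equation}
\kappa^2=q^2+\xi^2+\frac{\omega_p^2\xi}{\xi+i\omega_c}
\;\longrightarrow\;q^2-i\eta . \label{helicon}
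\end{equation}
In this helicon limit $w$ runs along the upper edge. Rescaling $\xi$
does not change the area, so $S\to S_{\max}$. Moreover $S$ is
continuous in $\omega_p$, vanishes at $\omega_p=0$, and is odd in
$\omega_c$. Thus {\it at given $q$ and $\lambda$, the values of $S$
over all media (\ref{kk}) fill exactly the interval
$(-S_{\max},S_{\max})$.}

For $\Lambda>2$, the first term of the integral in Eq.~(\ref{max}) is
at least
$\int_0^{\pi/2}du/(\cos u+2/\Lambda)\ge{\rm arccosh}(\Lambda/2)$. The
subtracted term is at most
$\int_0^{\pi/2}2\cos u\,du/(1+\sin^2u)=\pi/2$. Therefore
\begin{equation}
S_{\max}\ge\frac1{2\pi}\,{\rm arccosh}\frac\Lambda2-\frac14 ,
\label{log}
\end{equation}
and both estimates become exact as $\Lambda\to\infty$. The right side
exceeds $1/2$ once $\Lambda\ge112$, and it grows without bound. A
sufficiently dense plasma then gives more than half the solid angle.

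The growth survives absorption. A collision rate $\Gamma$ replaces
$i\omega_c$ by $\Gamma+i\omega_c$ in Eq.~(\ref{helicon}). After
rescaling $\eta$, the dense limit is $\kappa^2=q^2+\eta e^{-i\Theta}$,
where $\tan\Theta=\omega_c/\Gamma$. Then $Y=X\tan(\Theta/2)+O(X^3)$ at
small $X$, and
\begin{equation}
S=\frac{\tan(\Theta/2)}{2\pi}\ln\Lambda+O(1). \label{drude}
\end{equation}

Large values also occur when all transverse modes are kept. For a
polarizer turned on the spot, Eq.~(\ref{area}) needs only axial
symmetry, so it holds for the three-dimensional Maxwell equations. The
inequality $Y^2\le X(X_0-X)$ then gives the general bound
$|S|\le\sinh^2[\frac14\ln(1+\lambda X_0)]$. As an example, take an
unbounded plasma magnetized along $z$. Let the polarizer be a small
superconducting coil with current pattern
$\nabla\times[m({\bf r}){\bf e}(\psi)]$, where $m$ is a spherical
Gaussian. In the limit (\ref{helicon}), $A_z$ is screened out. The wave
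operator on the components along ${\bf k}_\perp$ and
$\hat{\bf z}\times{\bf k}_\perp$ becomes
$\left(\begin{smallmatrix}k_z^2&-\eta\\ \eta&k^2\end{smallmatrix}\right)$,
and so
\begin{equation}
g=\int\frac{d^3k}{(2\pi)^3}\,|m_{\bf k}|^2k_z^2\,
\frac{\frac12(k^2+k_z^2)+i\eta}{k^2k_z^2+\eta^2}.
\end{equation}
At large $\eta$ we have $X\propto\eta^{-2}$ and $Y\propto\eta^{-1}$.
Hence $Y\propto\sqrt X$ at small $X$, and $S$ grows as $\sqrt\lambda$.
This is the fastest power that the general bound allows.

Our second scheme has no moving parts. Two fixed polarizers $f_1,f_2$
are switched between $0$ and $\lambda$ in the order 1 on, 2 on, 1 off,
2 off. Let $g_{ij}=f_i^TGf_j$ and
\[
D=(1+\lambda_1g_{11})(1+\lambda_2g_{22})
-\lambda_1\lambda_2g_{12}g_{21}.
\]
For $i\ne j$ we have $f_i^T{\cal G}f_j=g_{ij}/D$, so the trace in
Eq.~(\ref{curv}) is $(g_{12}g_{21}'-g_{12}'g_{21})/D^2$. The identity
$\partial_{\lambda_1}\partial_{\lambda_2}\ln D=-g_{12}g_{21}/D^2$ lets
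us integrate over the square:
\begin{align}
\phi^{\rm vac}={}&\frac1{4\pi}\int_0^\infty d\xi
\left(\frac{g_{12}'}{g_{12}}-\frac{g_{21}'}{g_{21}}\right)\nonumber\\
&\times\ln\left[1-\frac{g_{12}g_{21}}
{(\lambda^{-1}+g_{11})(\lambda^{-1}+g_{22})}\right]. \label{two}
\end{align}
This holds in any geometry. The logarithm is the integrand of the
Casimir energy of the two polarizers~\cite{Lifshitz}. Its weight is the
difference between the delays for the two directions of propagation. In
the fibre, $D\ge1$ and the integrand is bounded by a constant times
$\int|\nu|\,d\sigma/(\nu^2+\xi^2)$. The integral of this function is
always $\pi X_0/2$, so the limits used above are again allowed.

Put the polarizers a length $L$ apart, on parallel sections of the
fibre, with their axes parallel in the laboratory. Then
$\psi_2-\psi_1=-\Omega$. Writing
$e^{-\kappa L}/(2\kappa)=he^{i\beta}$ with $h>0$, we have
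$g_{12}=h\cos(\beta+\Omega)$ and $g_{21}=h\cos(\beta-\Omega)$.
Equation~(\ref{two}) becomes
\begin{equation}
\phi^{\rm vac}=-\frac{\sin2\Omega}{4\pi}\int_0^\infty
\frac{\ln(1-r^2C)}{C}\,\beta'\,d\xi, \label{static}
\end{equation}
with $r=h/(\lambda^{-1}+X)$ and $C=\frac12(\cos2\beta+\cos2\Omega)$.
This phase vanishes unless the fibre is both noncoplanar and
gyroelectric.

In the limit (\ref{helicon}), put $\kappa=|\kappa|e^{-i\alpha}$. Then
$\beta=\alpha+|\kappa|L\sin\alpha$ increases monotonically. Since
$-\ln(1-r^2C)/C>0$, the phase is nonzero whenever $\sin2\Omega\ne0$.
For example, take $\Omega=\pi/4$, ideal polarizers ($\lambda\to\infty$)
and the plane-wave limit $qL\to0$. Then $r\to1/\cos\beta$ for
$\beta<\pi/4$, and $r\to\sqrt2\,e^{\pi/4-\beta}$ for $\beta>\pi/4$. The
bounds $r^2C\le\frac12$ and $r\le\sqrt2\,e^{\pi/4-\beta}$ allow the
limit to be taken under the integral. The two ranges give
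\begin{equation}
\phi^{\rm vac}=\frac\pi{32}+\frac1{4\pi}\int_0^\infty
\frac{\ln(1+e^{-u}\sin u)}{\sin u}\,du\approx0.17 , \label{number}
\end{equation}
where the last integral is
$1-\frac1{10}+\frac2{117}-\frac3{850}+\cdots$. No length or material
constant remains.

Both phases multiply the whole state, so they must be measured against
a reference. Let the polarizers be switched on only when a two-level
system is in its state $|1\rangle$, and prepare that system in
$(|0\rangle+|1\rangle)/\sqrt2$. After an adiabatic cycle the field is
in the bare vacuum in both branches. The Ramsey fringe is shifted by
$\int\Delta E_0\,dt+\phi^{\rm vac}$, where $\Delta E_0$ is the change
of the ground-state energy. Running the same cycle backwards keeps the
first term and reverses the second. The two fringes therefore differ by
$2\phi^{\rm vac}$. Ramsey detection of a vacuum-induced phase was
demonstrated in Ref.~\cite{Gasparinetti}.

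The experiment would be demanding. If $|\arg\kappa|\le\alpha_0$ at all
$\xi$, Eq.~(\ref{area}) gives
$|S|\le\tan\alpha_0\ln(1+\Lambda)/2\pi$, so a weakly gyrotropic glass
is unsuitable. The temperature and the rate of the cycle must be small
compared with the lowest mode frequency. For a dense lossless plasma
this is about $\omega_cq^2/\omega_p^2$, or $9$~GHz for
$\omega_c/2\pi=4$~THz, $\omega_p/2\pi=10$~THz and $1/q=0.1$~mm. If
absorption extends to zero frequency, our formulas still give the Berry
phase of the ground state, but we have not estimated the loss of fringe
contrast in a cycle of finite duration. Finally, Eq.~(\ref{static}) is
suppressed as $e^{-2qL}$ in a long narrow guide, so Eq.~(\ref{number})
is an idealization. The first scheme has no such suppression.

In summary, the vacuum of a bare gyroelectric fibre has no geometric
phase, but a polarizer carried along it produces the phase
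${\cal A}\phi_0/4\pi$. The area ${\cal A}$ follows from the
permittivity, the transverse wave number and the polarizer strength,
and Eq.~(\ref{max}) gives its exact range. The calculation also answers
the question of normal ordering raised in Ref.~\cite{Shen}. Reordering
a quadratic Hamiltonian adds a number that depends on the instantaneous
parameters. This leaves every eigenvector, and hence
Eq.~(\ref{pairs}), unchanged, and it cancels between the forward and
backward fringes. The measurement therefore cannot test an ordering
rule. It would detect the change that the polarizers make in the vacuum
state itself.

\end{document}
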